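# A short proof of the excess charge bound in relativistic Thomas–Fermi–Weizsäcker theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Siedentop proved that a molecule of total nuclear charge $Z$ binds fewer than $2a^{-1/2}Z\approx2.56\,Z$ electrons in the relativistic Thomas–Fermi–Weizsäcker model. Here $a\approx0.61$ is a constant of the model. We give a short, self-contained proof of the stronger bound $(1+a^{-1/2})Z\approx2.28\,Z$, in the same generality. It rests on one consequence of the maximum principle: the region where the electronic potential is at most $s$ times the nuclear potential contains at most $sZ$ electrons.

## 1. Introduction

### The model

Fix $\alpha,\lambda>0$, distinct points $R_1,\dots,R_K\in\mathbb R^3$ and charges $Z_1,\dots,Z_K\ge0$. Put

$$Z=\sum_kZ_k,\qquad V(x)=\sum_k\frac{Z_k}{|x-R_k|},\qquad U=\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}.$$

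For $t\ge0$ let

$$f(t)=\Big(\frac t{\sqrt{1+t^2}}+\frac{2t^2}{1+t^2}\operatorname{arsinh}t\Big)^{1/2},\qquad F(t)=\int_0^tf(s)\,ds,$$

$$e(t)=\sqrt{1+t^2}-1,\qquad \tau(t)=\frac1{\pi^2}\int_0^ts^2e(s)\,ds.$$

With a density $\rho\ge0$ we associate

$$p=(3\pi^2\rho)^{1/3},\qquad \chi=F(p),\qquad \Phi=\rho*|\cdot|^{-1}.$$

The Engel–Dreizler functional [5] without exchange is

$$\mathcal E(\rho)=\frac{3\lambda}{8\pi^2}\int|\nabla\chi|^2+\int\tau(p)+\alpha\Big(-\int V\rho+\frac12\int\Phi\rho+U\Big).$$

The function $8\pi^2\tau$ is called $t^{\rm TF}$ in [4]. As there, $P_N$ is the set of densities with $\int\rho\le N$, $p\in L^4$, $\int\Phi\rho<\infty$ and $\chi\in D^1(\mathbb R^3)$. The last condition means that $\chi$ vanishes at infinity and $\nabla\chi\in L^2$. Finally, set

$$H(t)=\frac{F(t)}{tf(t)},\qquad a=\inf_{t>0}H(t),$$

with $H(0)=2/3$ by continuity.

**Theorem 1.** *Let $Z>0$ and $N\ge0$. Every minimizer $\rho$ of $\mathcal E$ on $P_N$ satisfies*

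$$\int\rho<\Big(1+\frac1{\sqrt a}\Big)Z .$$

*Moreover, $\frac12\le a\le1$.*

### Previous results

The main theorem of Chen and Siedentop [4, Theorem 3] is the bound $\int\rho<2a^{-1/2}Z$ under the same hypotheses. Their numerical value $a\approx0.61168$ gives $\int\rho<2.56\,Z$. To my knowledge, theirs is the only earlier proof in this generality.

Two later bounds are sharper in restricted regimes, but neither implies that theorem.

- Chen, Frank and Siedentop [3] proved $\int\rho\le2Z+O(Z^{2/3})$ for atoms, with exchange included, as $Z\to\infty$ with $\alpha Z$ and $\lambda$ fixed.
- Benguria and Siedentop [2] proved $\int\rho-Z<5.913\,\lambda^{3/2}K$, provided that $\alpha\lambda\le1/1233$, $\alpha^3Z_k^2\le1/137$ for all $k$, and $\mathcal E(\rho)\le0$.

### What is new

Since $a\le1$, Theorem 1 contains [4, Theorem 3]. Its constant is about $2.279$. Without any numerical input it is at most $1+\sqrt2<2.42$.

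The main contribution is the simpler proof. The proof in [4] multiplies the Euler equation by $\chi/\phi$, where $\phi=\sum_k\kappa_k|x-R_k|^{-1}$ has undetermined coefficients. The resulting repulsion integral contains the factor $H(p(x))$, which spoils its symmetry. That proof therefore continues as follows:

1. It symmetrizes the double integral in two different ways.
2. It applies Baumgartner's multicentre triangle inequality [1] to each version and combines the two estimates.
3. It determines the $\kappa_k$ from a nonlinear system of $K$ equations, whose solvability is quoted from Lieb [7, Appendix B].

We need none of these steps. We replace them by a bound on the distribution function of $\Phi/V$, given in the Lemma below. There is then no double integral to estimate, the factor $H$ is bounded pointwise, and molecules require no more work than atoms.

We keep the idea of Benguria, Lieb and Baumgartner of testing with the reciprocal of a Coulomb potential (see [1, 7]). We also keep Lieb's inequality (4), which we prove. The Lemma is a case of the classical domination principle of potential theory [6]. Its use in place of symmetrization appears to be new.

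Section 2 contains the whole proof of Theorem 1. Section 3 is a supplement with short proofs of the other results of [4], on stability and existence.

## 2. Proof of Theorem 1

### Elementary facts

Put $v=t/\sqrt{1+t^2}$, so that $f^2=v+2v^2\operatorname{arsinh}t\le3t$. Differentiating, as in [2], gives

$$0\le t\,(f^2)'=v(1+v^2)+4v^2(1-v^2)\operatorname{arsinh}t\le2f^2 .$$

Thus $f(t)$ increases and $f(t)/t$ decreases. Hence $\frac12tf(t)\le F(t)\le tf(t)$, that is,

$$\tfrac12\le a\le H\le1. \tag{1}$$

In particular $F(t)^2\le3t^3$ for all $t$, and $F(t)\ge\frac12f(1)t$ for $t\ge1$. Therefore

$$\chi^2\le C\rho,\qquad \rho^2\le C(\rho+\chi^6). \tag{2}$$

For $\rho\in P_N$ this gives $\chi\in H^1$ and, by Sobolev's inequality, $\rho\in L^1\cap L^2$. Since $|x|^{-1}\in L^2+L^\infty$, the potential $\Phi$ is bounded and continuous, and all terms of $\mathcal E$ are finite. The same reasoning shows that

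$$P_N=\Big\{\rho\ge0:\ \chi\in H^1,\ \int\rho\le N\Big\}.$$

In the rest of this section we discard any nuclei of charge zero.

### Step 1. Counting electrons

**Lemma.** *For every $\rho\in P_N$ and $s>0$,*

$$m(s):=\int_{\{\Phi\le sV\}}\rho\ \le\ sZ.$$

*Proof.* Let $L>\max_k|R_k|$. The set $B=\{\Phi\le sV\}\cap\{|x|\le L\}$ is compact and has the nuclei in its interior. Let $\Psi=(1_B\rho)*|\cdot|^{-1}$. This function is continuous, and $\Psi\le\Phi$.

The function $sV-\Psi$ is nonnegative on $B$, harmonic outside $B$, and tends to zero at infinity. By the maximum principle it is nonnegative everywhere. Hence

$$0\le\lim_{|x|\to\infty}|x|\,\big(sV(x)-\Psi(x)\big)=sZ-\int_B\rho .$$

Now let $L\to\infty$. ∎

### Step 2. One variation

Let $\rho$ be a minimizer on $P_N$, and put $n=\int\rho$ and $u=\Phi/V$. We may assume $n>Z$, since otherwise there is nothing to prove. We claim that

$$\int H(p)\,\rho\,u<\int H(p)\,\rho. \tag{3}$$

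Let $\delta>0$ and $w=1/(V+\delta)$. This function is bounded. It is also Lipschitz, because $|\nabla V|\le V^2/\min_kZ_k$. We first show that

$$\int\nabla\psi\cdot\nabla(w\psi)\ge0\qquad\text{for all real }\psi\in H^1. \tag{4}$$

By density, it suffices to take $\psi\in C_c^\infty(\mathbb R^3\setminus\{R_1,\dots,R_K\})$. With $g=w\psi$, the integral equals

$$\int(V+\delta)|\nabla g|^2+\frac12\int\nabla V\cdot\nabla(g^2).$$

The last term vanishes because $V$ is harmonic away from the nuclei. This proves (4).

For $t\ge0$, let $\rho_t$ and $p_t$ correspond to $\chi_t=\exp(-tw)\chi$. Then $\chi_t\in H^1$ and $\rho_t\le\rho$, so $\rho_t\in P_N$. The chain rule gives

$$\partial_t\rho_t=-3wH(p_t)\rho_t,\qquad \partial_t\tau(p_t)=e(p_t)\,\partial_t\rho_t .$$

Since $|\partial_t\rho_t|\le3\rho/\delta$ and $e(p_t)\le p$, we may differentiate under the integrals. Minimality yields

$$0\le\frac{d}{dt}\mathcal E(\rho_t)\Big|_{t=0^+}=-\frac{3\lambda}{4\pi^2}\int\nabla\chi\cdot\nabla(w\chi)-3\int wH(p)\rho\,\big(e(p)+\alpha\Phi-\alpha V\big).$$

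By (4) and $wV\le1$,

$$\int H(p)\,\rho\,\frac{\Phi+e(p)/\alpha}{V+\delta}\le\int H(p)\,\rho .$$

Let $\delta\downarrow0$ and use monotone convergence. The term containing $e(p)$ is strictly positive, so (3) follows.

### Step 3. Conclusion

Split $u-1$ into its positive and negative parts. Since $a\le H\le1$, inequality (3) implies

$$a\int\rho\,(u-1)_+<\int\rho\,(1-u)_+ .$$

By Fubini's theorem and the Lemma,

$$\int\rho\,(1-u)_+=\int_0^1m(s)\,ds\le\frac Z2$$

and

$$\int\rho\,(u-1)_+=\int_1^\infty\big(n-m(s)\big)\,ds\ge\int_1^{n/Z}(n-sZ)\,ds=\frac{(n-Z)^2}{2Z}.$$

Therefore $a(n-Z)^2<Z^2$. This proves Theorem 1. ∎

**Remark.** In the nonrelativistic model $\chi$ is a multiple of $\sqrt\rho$, so $H$ is constant and cancels from (3). The same argument then gives the classical bound $n<2Z$ for molecules.

## 3. Supplement: stability and existence

Write $\mathcal T(\rho)$ for the kinetic energy, that is, the sum of the first two terms of $\mathcal E(\rho)$. Constants may depend on $\alpha$ and $\lambda$.

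**Theorem 2.** *Let $N\ge0$.*

*(a) If $\sum_kZ_k^{7/3}\le S$, then $\mathcal E\ge\frac12\mathcal T-c(S)$ on $P_N$, where $c(S)$ depends only on $S$, $\alpha$ and $\lambda$.*

*(b) $\mathcal E$ has a minimizer on $P_N$.*

*(c) Every minimizer on $P_N$ satisfies $\int\rho\ge\min\{N,Z\}$.*

*(d) Let $Z>0$. Under the exact constraint $\int\rho=N$, a minimizer exists if $N\le Z$, and none exists if $N\ge(1+a^{-1/2})Z$.*

If all $Z_k\le Z_\infty$, part (a) with $S=Z_\infty^{7/3}K$ gives Theorem 1 and Corollary 1 of [4]. Parts (b) and (c) give Theorem 2 of [4].

As in [4], part (a) uses one classical fact about *nonrelativistic* Thomas–Fermi theory. Teller's no-binding theorem [8, 9] and scaling give a universal constant $C_0$ such that

$$\gamma\int\rho^{5/3}-\int V\rho+\frac12\int\Phi\rho+U\ge-\frac{C_0}\gamma\sum_kZ_k^{7/3} \tag{5}$$

for all $\gamma>0$ and all $0\le\rho\in L^1\cap L^{5/3}$.

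*Proof of (a).* The function $\tau(t)$ is comparable to $\min\{t^4,t^5\}$, and $F(t)/t\ge f(t)/2\to\infty$ as $t\to\infty$. So for each $\varepsilon>0$ there is a constant $C_\varepsilon$ with

$$t^5\le C_\varepsilon\tau(t)+\varepsilon F(t)^3\tau(t)^{1/2}\qquad(t\ge0).$$

Indeed, the second term suffices for large $t$, and the first suffices on bounded intervals. This pointwise bound replaces the two optimized cutoffs of [4].

By the Schwarz and Sobolev inequalities, $\int p^5\le C_\varepsilon\mathcal T+C\varepsilon\mathcal T^2$. Optimizing (5) in $\gamma$, we obtain

$$\mathcal E\ge\mathcal T-C\Big(S\int p^5\Big)^{1/2}\ge\mathcal T-C'\sqrt{S\varepsilon}\;\mathcal T-C'\sqrt{SC_\varepsilon\mathcal T}.$$

Choose $\varepsilon$ with $C'\sqrt{S\varepsilon}\le\frac14$, and apply $b\sqrt{\mathcal T}\le\frac14\mathcal T+b^2$ to the last term. ∎

*Proof of (b).* Let $\rho_j$ be a minimizing sequence. By (a) and (2), $\chi_j$ is bounded in $H^1$ and $\rho_j$ is bounded in $L^2$. Along a subsequence, $\chi_j\to\chi$ weakly in $H^1$ and almost everywhere. Then $\rho_j$ converges to the corresponding density $\rho$ almost everywhere, and hence weakly in $L^2$.

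The gradient term is weakly lower semicontinuous. Fatou's lemma applies to the mass, the $\tau$ term and the repulsion. In particular $\rho\in P_N$.

For every $\varepsilon>0$, the function $(V-\varepsilon)_+$ lies in $L^2$, and the remainder $\min\{V,\varepsilon\}$ contributes at most $\varepsilon N$ to $\int V\rho_j$ and to $\int V\rho$. Thus $\int V\rho_j\to\int V\rho$, and $\rho$ is a minimizer. ∎

*Proof of (c).* We add a distant shell of charge. Fix a radial function $0\le\eta\in C_c^\infty(\{1<|x|<2\})$ with $\int\eta^3=1$, and put $\kappa=\int\eta^3/|x|$. Let $\rho\in P_N$ have mass $n$. For $0\le\mu\le N$ and large $L$, set

$$\sigma(x)=\mu L^{-3}\eta(x/L)^3,\qquad \tilde\rho=\max\{\rho,\sigma\}.$$

The function $\tilde\chi$ is the maximum of the two $H^1$ functions belonging to $\rho$ and $\sigma$. Hence $\mathcal T(\tilde\rho)\le\mathcal T(\rho)+\mathcal T(\sigma)$. Moreover $\mathcal T(\sigma)=O(L^{-2})$, because $f(t)^2\le3t$ and $\tau(t)\le Ct^5$.

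By Newton's theorem, $\sigma*|\cdot|^{-1}\le\kappa\mu/L$ everywhere, with equality on $\{|x|\le L\}$ and thus at the nuclei. We use $\tilde\rho\le\rho+\sigma$ in the repulsion and $\tilde\rho\ge1_{\{|x|\le L\}}\rho+\sigma$ in the attraction. Since $\int_{|x|>L}V\rho=o(1/L)$, we find

$$\mathcal E(\tilde\rho)\le\mathcal E(\rho)+\frac{\alpha\kappa\mu}L\Big(n+\frac\mu2-Z\Big)+o(1/L), \tag{6}$$

uniformly in $\mu\in[0,N]$.

If $n<\min\{N,Z\}$, take $\mu=\min\{N,Z\}-n$. Then $\tilde\rho\in P_N$, and $\mathcal E(\tilde\rho)<\mathcal E(\rho)$ for large $L$. So $\rho$ is not a minimizer. ∎

*Proof of (d).* Existence for $N\le Z$ follows from (b) and (c).

For any $\rho\in P_N$, the mass of $\tilde\rho$ is continuous in $\mu$. It is at most $N$ for $\mu=0$ and at least $N$ for $\mu=N$. So for each $L$ we can choose $\mu$ with $\int\tilde\rho=N$. Letting $L\to\infty$ in (6) shows that the infimum under the exact constraint equals the infimum over $P_N$.

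A minimizer of mass exactly $N$ therefore minimizes on $P_N$. Theorem 1 then gives $N<(1+a^{-1/2})Z$. ∎

## References

1. B. Baumgartner, *On the degree of ionization in the TFW theory*, Lett. Math. Phys. **7** (1983), 439–441.
2. R. Benguria and H. Siedentop, *Excess charge in the Engel–Dreizler model of atoms and molecules*, arXiv:2611.14497 (2026).
3. H. Chen, R. L. Frank and H. Siedentop, *A statistical theory of heavy atoms: energy and excess charge*, arXiv:2010.12074 (2020).
4. H. Chen and H. Siedentop, *On the excess charge of a relativistic statistical model of molecules with an inhomogeneity correction*, J. Phys. A **53** (2020), 395201; arXiv:1912.00205.
5. E. Engel and R. M. Dreizler, *Field-theoretical approach to a relativistic Thomas–Fermi–Dirac–Weizsäcker model*, Phys. Rev. A **35** (1987), 3607–3618.
6. N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
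7. E. H. Lieb, *Bound on the maximum negative ionization of atoms and molecules*, Phys. Rev. A **29** (1984), 3018–3028.
8. E. H. Lieb and B. Simon, *The Thomas–Fermi theory of atoms, molecules and solids*, Adv. Math. **23** (1977), 22–116.
9. E. Teller, *On the stability of molecules in the Thomas–Fermi theory*, Rev. Mod. Phys. **34** (1962), 627–631.
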